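# Normality of twisted affine Schubert schemes by counting sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lourenço proved that, for groups with simply connected derived group, the Schubert schemes in twisted affine Grassmannians over $\mathbb Z$ are geometrically normal and Cohen–Macaulay, with Frobenius split closed fibres. We give a short proof by counting sections of a line bundle one weight at a time. Kostant's partition function is an upper bound on Bott–Samelson varieties and a lower bound on large Schubert varieties, and this forces normality.

## 1. Introduction

Let $G$ be a quasi-split connected reductive group over $\mathbb Q(t)$, with maximal split torus $S$ and maximal torus $T=Z_G(S)$. Assume that $G$ splits over $\mathbb Q(\zeta_d,t^{1/d})$, that it is residually split over $\mathbb Q((t))$, and that $T$ is induced. Following Tits, Lourenço [L1] attaches to each facet $\mathbf f$ of the apartment a model $\mathcal G_{\mathbf f}$ of $G$ over $\mathbb Z[t]$. His central result is the following [L1, Théorème 4.1.5].

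**Theorem.** *Suppose that $G^{\rm der}$ is simply connected. Then every Schubert scheme in the affine Grassmannian of $\mathcal G_{\mathbf f}$ is flat and projective over $\mathbb Z$, is Cohen–Macaulay, and has geometrically normal fibres. Its fibre over $\mathbb F_p$ is Frobenius split for every prime $p$.*

**Known proofs.** The Kac–Moody analogue goes back to Kumar [Ku] and Mathieu [Mat]. For loop groups, Faltings [F] treated split groups and Pappas–Rapoport [PR] treated tame groups. Wild cases are in [L1] and [FHLR]. These proofs first use Frobenius splitting to assemble the normalized Schubert varieties into an ind-scheme, and then identify it with the affine flag variety. In [L1], the first step requires negative loop groups and opposite Schubert divisors. The second requires normality in characteristic zero, ind-flatness, distribution algebras and a deformation argument.

The most recent proofs I know concern reductive groups over $k((t))$. Cass–Lourenço [CL] obtain the first step from inversion of adjunction for global $+$-regularity. Lourenço [L2] obtains the second from a Serre presentation of the distribution algebra, an explicit computation for $\mathrm{SL}_2$, and local models for $\mathrm{SU}_3$. These papers also cover wildly ramified reductive groups, which lie outside the Theorem and are not treated here.

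**What is new.** We prove the Theorem in full, for all $G$ and all $p$ at once, without any of the tools just listed except Frobenius splitting. Let $Z\to X$ be a Bott–Samelson map over $\overline{\mathbb F}_p$, let $L$ be the adjoint determinant bundle, and let $\mathcal P$ be the partition function of the affine root system. For a fixed weight $\beta$, a large $X$, and $m\gg0$, we show that
$$\mathcal P(\beta)\le \dim H^0(X,L^m)_\beta\le \dim H^0(Z,L^m)_\beta\le \mathcal P(\beta).$$
The first inequality comes from a computation of tangent vectors, and the last from a character computation. Normality follows at once. The splitting also becomes easy: the torus action supplies the square root of a section of $L$ that is needed when $p=2$. Bruhat–Tits theory is used only in characteristic zero, so pseudo-reductive groups play no role.

**Inputs and credit.** From [L1] we take only the construction of the objects in the statement, recalled in §2.1. Besides standard algebraic geometry and the Bruhat decomposition in characteristic zero, we use three classical results, each stated below: the Mehta–Ramanathan criterion, the torus fixed point formula, and Macdonald's identity. The last is an identity of formal series. It involves neither $p$ nor the isogeny type, whereas the Theorem fails for $\mathrm{PGL}_2$ at $p=2$ [HLR].

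Kumar and Mathieu derived the Weyl–Kac formula as a limit of Demazure characters, and §4 runs that idea backwards. Generating infinitesimal directions by root groups is an idea of Faltings. The Cohen–Macaulay argument is the standard one from $F$-regularity [HH, S, LRT, C].

## 2. The setting

### 2.1. Groups and Schubert schemes

For a non-divisible relative root $a$, the root group $U_a$ has Tits' coordinates [L1, §§2.3, 3.3]. They involve a variable $t_a=t^{1/d_a}$, with $d_a\mid d$:

- if $2a$ is not a root, they are $x_a(u)$ with $u\in\mathbb Q(t_a)$;
- if $2a$ is a root, they are $x_a(u,v)$ with $u\in\mathbb Q(t_a)$ and $v\in t_a\mathbb Q(t_a^2)$.

Let $\delta$ be the constant function $1$ on the apartment. A monomial $t^n$ in the coordinate $u$, respectively $v$, defines the *affine root* $a+n\delta$, respectively $2a+n\delta$.

The group $\mathcal G_{\mathbf f}$ is the smooth affine $\mathbb Z[t]$-model of $G$ with connected fibres and open big cell
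$$\prod_{a<0}\mathcal U_a\times\mathcal T\times\prod_{a>0}\mathcal U_a .$$
Here $\mathcal T$ is a product of groups $\mathrm{Res}_{\mathbb Z[t^{1/d'}]/\mathbb Z[t]}\mathbb G_m$ with $d'\mid d$. The scheme $\mathcal U_a$ is the affine space on the lattice spanned by the monomials whose affine root is nonnegative on $\mathbf f$. Over $\mathbb Z[t^{\pm1}]$ the group does not depend on $\mathbf f$, and we again call it $G$. Its Lie algebra is
$$\mathfrak g=\mathfrak t\oplus\bigoplus_\alpha\mathbb Z\,\xi_\alpha,$$
where $\xi_\alpha$ is the monomial belonging to the affine root $\alpha$.

Put $LG(R)=G(R((t)))$ and $P_{\mathbf f}(R)=\mathcal G_{\mathbf f}(R[[t]])$. The group $P_{\mathbf f}$ is a closed subscheme of $LG$, affine and flat over $\mathbb Z$, with geometrically integral fibres. The étale quotient $\mathrm{Gr}_{\mathbf f}=LG/P_{\mathbf f}$ is an ind-quasi-projective ind-scheme over $\mathbb Z$ [PZ].

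Fix an alcove $\mathbf a$ whose closure contains $\mathbf f$. Put $I=P_{\mathbf a}$ and $\mathrm{Fl}=\mathrm{Gr}_{\mathbf a}$, with base point $e$. An element $w$ of the Iwahori–Weyl group has a representative $n_w\in G(\mathbb Z[t^{\pm1}])$. Its *Schubert scheme* is the scheme-theoretic image of $I\to\mathrm{Gr}_{\mathbf f}$, $g\mapsto gn_wP_{\mathbf f}$. This is the reduced closure of the corresponding Schubert variety over $\mathbb Q$, so it is flat over $\mathbb Z$.

### 2.2. Weights

The substitution $t^{1/d}\mapsto rt^{1/d}$ commutes with
$$\Gamma=\mathrm{Gal}\big(\mathbb Q(\zeta_d,t^{1/d})/\mathbb Q(t)\big),$$
so it acts semilinearly on the generic fibre of $\mathcal G_{\mathbf f}$. It acts on the coordinates above by the same substitution, and therefore preserves the big cell. Over $\mathbb Z[r^{\pm1},t]$ it is thus defined in codimension one. It extends to all of $\mathcal G_{\mathbf f}$ because this scheme is normal and affine.

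Together with conjugation by $S$, this gives an action of $\mathbb T=S\times\mathbb G_m$ on $LG$ and on each $\mathrm{Gr}_{\mathbf f}$. We regard affine roots as characters of $\mathbb T$, so that $\xi_\alpha$ has weight $\alpha$.

Choose a cocharacter $\gamma$ of $\mathbb T$ such that the *degree* $\deg\beta=\langle\beta,\gamma\rangle$ is a positive multiple of evaluation at a rational point of $\mathbf a$. The positive affine roots are those of positive degree. Over any field $k$, the tangent space of $\mathrm{Fl}_k$ at $e$ is the part of $\mathfrak g\otimes k$ of negative degree.

Let $W$ be the affine Weyl group and $Q$ the lattice spanned by the affine roots. Write $\alpha_s$ for the simple root of a simple reflection $s$. For $w\in W$ put
$$\langle w\rangle=\sum_{\alpha>0,\ w^{-1}\alpha<0}\alpha .$$
Then $\deg\langle w\rangle\ge\ell(w)$ and $\langle vw\rangle=\langle v\rangle+v\langle w\rangle$. So we may adjoin a symbol $\rho$ and let $W$ act on $Q\oplus\mathbb Z\rho$ by $w\rho=\rho-\langle w\rangle$.

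We write $q^\beta$ for formal exponentials and $\Delta$ for the set of simple relative roots. **Macdonald's identity** [Mac] is
$$\prod_{\alpha>0}(1-q^{\alpha})\prod_{a\in\Delta}\prod_{j\ge1}(1-q^{j\delta/d_a})=\sum_{w\in W}(-1)^{\ell(w)}q^{\langle w\rangle}.\tag{1}$$
The derived algebra of $\mathfrak g\otimes\mathbb C$ is a direct sum of possibly twisted loop algebras, and (1) is the product of their denominator identities [Ka, (10.4.4), Corollaries 7.4 and 8.3].

Let $\mathcal P(\beta)$ be the coefficient of $q^\beta$ in the inverse of the left side of (1). Write $[\beta=0]$ for $1$ if $\beta=0$ and for $0$ otherwise. Then (1) says
$$\sum_{w\in W}(-1)^{\ell(w)}\,\mathcal P(\beta-\langle w\rangle)=[\beta=0].\tag{2}$$

### 2.3. Bott–Samelson schemes

The sections $n_we$ are $\mathbb T$-fixed, and $I\subset P_{\mathbf f}$. Both facts hold over $\mathbb Q$ and extend to $\mathbb Z$ by flatness. When $\mathbf f$ is the wall of $\mathbf a$ fixed by $s$, we use the subscript $s$ in place of $\mathbf f$.

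**Lemma 1.** *The projection $\mathrm{pr}_{\mathbf f}:\mathrm{Fl}\to\mathrm{Gr}_{\mathbf f}$ is smooth and surjective with geometrically connected fibres. Each $\mathrm{pr}_s$ is a $\mathbb P^1$-bundle.*

*Proof.* The projection is étale locally a product with $Y=P_{\mathbf f}/I$, which is closed in $\mathrm{Fl}$. The quasi-compact scheme $P_{\mathbf f}$ maps into a closed subscheme of $Y$ of finite type. This subscheme is all of $Y$, because $P_{\mathbf f}\to Y$ is an epimorphism of sheaves.

The map $P_{\mathbf f}\to Y$ is an $I$-torsor, hence faithfully flat. So $Y$ is flat over $\mathbb Z$ with integral geometric fibres. These fibres are homogeneous, hence smooth.

For a wall, $Y$ is a relative curve. It has the fixed sections $e$ and $n_se$, with tangent weights $-\alpha_s$ and $\alpha_s$, as one sees over $\mathbb Q$. Each geometric fibre is therefore a smooth connected curve with a nontrivial torus action and two distinct fixed points, so it is $\mathbb P^1$. Finally, a separated, faithfully flat morphism of finite type to a noetherian scheme is proper if its fibres are proper and geometrically connected [EGA, 15.7.10]. ∎

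For any word $\mathfrak w=(s_1,\dots,s_n)$ in the simple reflections, not necessarily reduced, put
$$\mathcal Z_{\mathfrak w}=\{(y_0,\dots,y_n)\in\mathrm{Fl}^{n+1}:\ y_0=e,\ \ \mathrm{pr}_{s_i}(y_{i-1})=\mathrm{pr}_{s_i}(y_i)\text{ for all }i\}.$$
This is a tower of $\mathbb P^1$-bundles with sections $y_i=y_{i-1}$, so it is smooth and projective over $\mathbb Z$. Let $\pi=y_n$, and let $\mathcal X_{\mathfrak w}\subset\mathrm{Fl}$ be the scheme-theoretic image of $\pi$.

By the Bruhat decomposition in characteristic zero [PR, §8], the generic fibres of the $\mathcal X_{\mathfrak w}$ are the Schubert varieties in the neutral component of $\mathrm{Fl}_{\mathbb Q}$, and they cover that component. The other Schubert varieties are their translates by elements $n_\tau$ with $\ell(\tau)=0$. Taking closures, every Schubert scheme in $\mathrm{Fl}$ is a translate of some $\mathcal X_{\mathfrak w}$.

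**Until the last two steps of §6 we work over $k=\overline{\mathbb F}_p$.** Write $Z=Z_{\mathfrak w}=\mathcal Z_{\mathfrak w}\otimes k$, and let $X=X_{\mathfrak w}$ be the *reduced* fibre of $\mathcal X_{\mathfrak w}$. Thus
$$X(k)=\pi(Z(k))=P_{s_1}(k)\cdots P_{s_n}(k)\,e.\tag{3}$$

The divisor $D_i=\{y_i=y_{i-1}\}$ is the Bott–Samelson variety of the word with $s_i$ deleted. In particular $Z_{\mathfrak v}\subset Z_{\mathfrak w}$ and $X_{\mathfrak v}\subset X_{\mathfrak w}$ for every subword $\mathfrak v$ of $\mathfrak w$. The $D_i$ generate $\mathrm{Pic}(Z)$ and meet transversally at $o=(e,\dots,e)$. Put $D=\sum D_i$.

The fixed points of $\mathbb T$ in $Z$, and also those of $\gamma$, are given by
$$y_i=n_{w_i}e,\qquad w_0=1,\qquad w_i\in\{w_{i-1},\,w_{i-1}s_i\}.\tag{4}$$
The tangent weights at such a point are $-w_1\alpha_{s_1},\dots,-w_n\alpha_{s_n}$. Indeed, weights along a fixed $\mathbb Z$-section can be computed over $\mathbb Q$, where $n_wP_{\mathbf f}n_w^{-1}=P_{w\mathbf f}$. In particular, all cotangent weights at $o$ have positive degree.

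## 3. Splitting and vanishing

Let $\Lambda=\mathrm{Lie}\,I$. A point $y=ge$ of $\mathrm{Fl}$ defines the lattice $\Lambda_y=\mathrm{Ad}(g)\Lambda$. On $\mathcal X_{\mathfrak w}$, for $N\gg0$, this gives a $\mathbb T$-equivariant morphism to a Grassmannian of $t^{-N}\Lambda/t^N\Lambda$. Let $L$ be the normalized Plücker bundle,
$$L_y=\det(t^{-N}\Lambda/\Lambda_y)\otimes\det(t^{-N}\Lambda/\Lambda)^{-1}.$$
It is independent of $N$, equivariant and globally generated. We also write $L$ for its pullback to $Z$.

In passing from $e$ to $n_we$, the quotient $t^{-N}\Lambda/\Lambda_y$ gains the roots $\alpha>0$ with $w^{-1}\alpha<0$ and loses their negatives. Hence
$$L\text{ has weight }2\langle w\rangle\text{ at }n_we.\tag{5}$$
In particular, $L$ has degree $2$ on each curve $P_s/I$.

**Lemma 2.** *$L$ is ample on $X$.*

*Proof.* It suffices to show that $y\mapsto\Lambda_y$ is injective on $X(k)$. By (3) and translation, it suffices to show that a point $y$ of any $X_{\mathfrak v}$ with $\Lambda_y=\Lambda$ equals $e$.

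Lifting $y$ to $Z_{\mathfrak v}$ and using (4), we get $\lim_{r\to0}\gamma(r)y=n_we$ for some $w\in W$. This limit also has lattice $\Lambda$, so $w=1$ by (5). All tangent weights at $e$ have negative degree, so no point other than $e$ tends to $e$ as $r\to0$. ∎

Let $F$ denote Frobenius. The **Mehta–Ramanathan criterion** ([MR]; see [BK, Proposition 1.3.11 and Theorem 1.4.10]) says the following. Suppose that a smooth projective $n$-fold has an anticanonical divisor $D_1+\dots+D_n+D'$, where the $D_i$ are smooth prime divisors meeting transversally at a point outside the effective divisor $D'$. Then $\mathcal O\to F_*\mathcal O\big((p-1)\sum D_i\big)$ splits.

**Lemma 3.** *The map $\mathcal O_Z\to F^r_*\mathcal O_Z(E)$ splits whenever $0\le E\le(p^r-1)D$.*

*Proof.* Put $M=\omega_Z^{-1}(-D)$. By the criterion and iteration, it suffices to find a section of $M$ that is nonzero at $o$.

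A line bundle on $Z$ is determined by its degrees on the curves $C_i=\bigcap_{j\ne i}D_j$. This follows by induction, since $C_n$ is a fibre of the last $\mathbb P^1$-bundle and the other $C_i$ lie in its section $D_n$. By adjunction, $M|_{C_i}=\omega_{C_i}^{-1}(-o)$ has degree $1$. Since $\pi$ identifies $C_i$ with $P_{s_i}/I$, we get $M^2\cong L$. So $M^2$ is globally generated.

Linearize all line bundles on $Z$ so that they have weight zero at $o$. A globally generated bundle then has an invariant section that is nonzero at $o$. Let $\tau$ be such a section of $M^2$. Writing $M$ as a quotient of two very ample bundles, we also get an invariant *rational* section $\sigma$ of $M$ that is regular and nonzero at $o$.

The function $\sigma^2/\tau$ is an invariant element of $\mathcal O_{Z,o}$. It is constant, because all cotangent weights at $o$ have positive degree. Hence $\sigma^2$ has no poles, and neither has $\sigma$. ∎

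**Proposition 4.** *Let $m\ge1$. Then $H^i(Z_{\mathfrak w},L^m)=0$ for $i>0$. For every subword $\mathfrak v$, the restriction $H^0(Z_{\mathfrak w},L^m)\to H^0(Z_{\mathfrak v},L^m)$ is surjective.*

*Proof.* Both claims follow by induction on the length of $\mathfrak w$ once we know that each $L^m(-D_j)$ has no higher cohomology.

In the definition of $Z$, replace the $j$-th condition by the condition $y_n\in X$. The resulting scheme contains $Z$ as a closed subscheme. It is a tower of $\mathbb P^1$-bundles over $X$: choose $y_1,\dots,y_{j-1}$ in turn, and then $y_{n-1},\dots,y_j$. The sections $y_l=y_{l-1}$, for $l\ne j$, are relatively ample at their stages of the tower.

By Lemma 2, some $L^c(\sum_{l\ne j}c_lD_l)$ with $c,c_l>0$ is therefore ample on $Z$. After scaling the coefficients,
$$A=L^c\Big(\sum_{l\ne j}c_lD_l-D_j\Big)$$
is ample as well.

Choose $p^r$ larger than $c$ and all $c_l$. Apply Lemma 3 with $E=(p^r-1)D_j+\sum_{l\ne j}c_lD_l$, and tensor with $L^m(-D_j)$. This gives an injection
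$$H^i\big(Z,L^m(-D_j)\big)\hookrightarrow H^i\big(Z,A\otimes L^{mp^r-c}\big).$$
The bundle on the right is ample. Since $Z$ is split, its higher cohomology injects into that of its large Frobenius powers, which vanishes. ∎

## 4. The upper bound

Taylor expansion at $o$ shows that the weights of $H^0(Z,L^m)$ are sums of simple roots. In particular they lie in $Q$ and have nonnegative degree.

**Proposition 5.** *If $m\ge1$ and $\deg\beta\le2m$, then $\dim H^0(Z_{\mathfrak w},L^m)_\beta\le\mathcal P(\beta)$ for every word $\mathfrak w$.*

*Proof.* Put $\lambda=2m\rho$ and
$$\chi_{\mathfrak w}=\sum_\beta\dim H^0(Z_{\mathfrak w},L^m)_\beta\;q^{\lambda-\beta}.$$

We use the **fixed point formula** [N]. Let $\mathcal N$ be a linearized line bundle on a smooth projective variety on which a torus acts with finitely many fixed points $z$. Then
$$\sum_i(-1)^i\operatorname{ch}H^i(\mathcal N)=\sum_z\frac{\operatorname{ch}\mathcal N_z}{\prod_\mu(1-q^{-\mu})},$$
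where $\mu$ runs over the tangent weights at $z$. Together with (4), (5) and Proposition 4, this gives
$$\chi_{\mathfrak w}=\sum_{(w_1,\dots,w_n)}\frac{q^{w_n\lambda}}{\prod_i(1-q^{-w_i\alpha_{s_i}})}.$$
Apply this to the concatenation $s\mathfrak w$, and separate the terms with $w_1=1$ from those with $w_1=s$. We get Demazure's recursion
$$\chi_{s\mathfrak w}=(1+s)\left(\frac{\chi_{\mathfrak w}}{1-q^{-\alpha_s}}\right)=\chi_{\mathfrak w}+\frac{\chi_{\mathfrak w}-s\chi_{\mathfrak w}}{q^{\alpha_s}-1}.$$
Since $s\rho=\rho-\alpha_s$, the two expressions show that
$$\chi_{s\mathfrak w}\quad\text{and}\quad q^\rho(\chi_{s\mathfrak w}-\chi_{\mathfrak w})\quad\text{are both $s$-invariant.}\tag{6}$$

Let $\chi_{\mathfrak w}(\nu)$ be the coefficient of $q^\nu$ in $\chi_{\mathfrak w}$, and put $\chi(\nu)=\sup_{\mathfrak w}\chi_{\mathfrak w}(\nu)\in\mathbb N\cup\{\infty\}$. By Proposition 4, $\chi_{\mathfrak w}(\nu)$ does not decrease when letters are inserted in $\mathfrak w$. So (6) gives
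$$\chi_{\mathfrak w}(\nu)\le\chi_{s\mathfrak w}(\nu)=\chi_{s\mathfrak w}(s\nu)\le\chi(s\nu),$$
and $\chi$ is $W$-invariant. Put $c(\beta)=\chi(\lambda-\beta)$. It vanishes when $\deg\beta<0$.

Fix $\beta$ with $\deg\beta\le2m$, and consider
$$\Sigma_{\mathfrak w}=\sum_{v\in W}(-1)^{\ell(v)}\chi_{\mathfrak w}\big(v^{-1}(\lambda+\rho-\beta)-\rho\big).$$
By the invariance of $\chi$, the supremum over $\mathfrak w$ of the coefficient indexed by $v$ is $c(\beta-\langle v\rangle)$. So only the finitely many $v$ with $\ell(v)\le\deg\beta$ contribute.

Pairing $v$ with $vs$ and using the second invariance in (6), we get $\Sigma_{s\mathfrak w}=\Sigma_{\mathfrak w}$. We can therefore compute $\Sigma_{\mathfrak w}$ on the empty word, where $\chi_\emptyset=q^\lambda$. There the term indexed by $v$ is nonzero only if $\beta=(2m+1)\langle v\rangle$. Since $\deg\beta\le 2m$, this forces $v=1$ and $\beta=0$. Thus
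$$\Sigma_{\mathfrak w}=[\beta=0]\qquad\text{for every }\mathfrak w.$$

Isolating the term $v=1$ gives $c(\beta)\le1+\sum_{v\ne1}c(\beta-\langle v\rangle)$. So $c(\beta)$ is finite, by induction on $\deg\beta$. By concatenating words, we can now choose one $\mathfrak w$ that attains all the finitely many suprema involved. For this word we obtain
$$\sum_{v\in W}(-1)^{\ell(v)}\,c(\beta-\langle v\rangle)=[\beta=0].$$
This is the recursion (2). Hence $c(\beta)=\mathcal P(\beta)$ whenever $\deg\beta\le2m$. ∎

## 5. The lower bound

From now on $G^{\rm der}$ is simply connected. The hypothesis enters only through Lemma 6(a).

Put $B=\mathbb Z[\zeta_d,t^{\pm1/d}]$. Let $X_*$ be the geometric cocharacter lattice of $T$, and $Q^\vee\subset X_*$ the absolute coroot lattice. Since $X_*$ is a permutation module, the description of $\mathcal T$ gives $\mathfrak t=(X_*\otimes B)^\Gamma$.

For $a\in\Delta$, let $\tilde a$ be the absolute simple root above $a$ used to define the coordinates. Its stabilizer $\Gamma_a$ has fixed field $\mathbb Q(t_a)$. Put
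$$h_a(c)=\sum_{\sigma\in\Gamma/\Gamma_a}\sigma(\tilde a^\vee)\otimes\sigma(c)\in\mathfrak t\qquad\big(c\in\mathbb Z[t_a^{\pm1}]\big).$$
Let $\Xi\subset\mathfrak g$ consist of the vectors $\xi_{-\alpha}$ for $\alpha>0$, and the vectors $h_a(t_a^{-j})$ for $a\in\Delta$ and $j\ge1$. Their weights are the negatives of the exponents on the left side of (1). So $\mathcal P(\beta)$ is the number of commutative monomials in $\Xi$ of weight $-\beta$.

**Lemma 6.**

(a) *The set $\Xi$ is linearly independent in $\mathfrak g\otimes k$.*

(b) *Each $\xi\in\Xi$ equals $g'(0)$ for some $g(z)\in G(\mathbb Z[z][t^{\pm1}])$ with $g(0)=1$.*

*Proof.* (a) The $h_a(t_a^j)$, for $a\in\Delta$ and $j\in\mathbb Z$, form a $\mathbb Z$-basis of $(Q^\vee\otimes B)^\Gamma$. The quotient of $\mathfrak t$ by this subgroup embeds in $(X_*/Q^\vee)\otimes B$, which is torsion-free because $G^{\rm der}$ is simply connected. So these vectors remain independent in $\mathfrak t\otimes k$. The $\xi_\alpha$ form a basis of a complement to $\mathfrak t$.

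(b) The derivatives $g'(0)$ of such curves form a subgroup of $\mathfrak g$. It contains every $\xi_\alpha$, as the coordinate lines of the root groups show. It therefore suffices to find, for each $a\in\Delta$ and $j\in\mathbb Z$, a curve whose derivative has $\mathfrak t$-component $\pm h_a(t_a^j)$.

This component can be computed over $\mathbb Q$, in the group $\mathrm{SL}_2$ or $\mathrm{SU}_3$ attached to $a$. There the $\mathfrak t$-component of a matrix is $h_a$ of its upper left entry. Suppose that $\eta$ has a single nonzero entry, in the upper right corner, and that $y$ is lower unitriangular. Then the upper left entry of $y^{-1}\eta y$ is the product of the corner entries of $\eta$ and $y$.

For $\mathrm{SL}_2$, take $g(z)=y^{-1}x_a(zt_a^j)\,y$ with $y=x_{-a}(1)$. The product of the corner entries is $\pm t_a^j$.

For $\mathrm{SU}_3$, let the bar denote $t_a\mapsto-t_a$. In Tits' coordinates, the corner entries of $x_a(u,v)$ and $x_{-a}(u',v')$ are, up to sign and bar,
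$$2(u\bar u+v)\qquad\text{and}\qquad\tfrac12(u'\bar u'+v').$$
Take $g(z)=y^{-1}x_a(0,zv)\,y$, where
$$(v,y)=\begin{cases}\big(t_a^{j},\ x_{-a}(1,0)\big)&\text{if $j$ is odd,}\\[2pt] \big(t_a^{j-1},\ x_{-a}(0,t_a)\big)&\text{if $j$ is even.}\end{cases}$$
The factors $2$ and $\frac12$ cancel, and the product is again $\pm t_a^j$. ∎

**Proposition 7.** *Let $\beta\in Q$ with $\deg\beta\ge0$. Every word is a subword of a word $\mathfrak v$ such that $\dim H^0(X_{\mathfrak v},L^m)_\beta\ge\mathcal P(\beta)$ for all $m\gg0$.*

*Proof.* Let $\xi_1,\dots,\xi_r$ be the elements of $\Xi$ of degree at least $-\deg\beta$, and choose curves $g_i$ for them by Lemma 6(b). Consider
$$f:\mathbb A^r_{\mathbb Z}\to\mathrm{Fl},\qquad f(z_1,\dots,z_r)=g_1(z_1)\cdots g_r(z_r)\,e.$$
The generic point maps into the neutral component of $\mathrm{Fl}_{\mathbb Q}$, so $f$ factors through some $\mathcal X_{\mathfrak v}$. We may enlarge $\mathfrak v$ to contain the given word. Since $\mathbb A^r_k$ is reduced, $f_k$ factors through $X_{\mathfrak v}$.

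Let $\mathfrak m$ be the ideal of $e$ in $X_{\mathfrak v}$, and give $z_i$ the weight opposite to that of $\xi_i$. The differential of $f_k$ at $0$ sends the standard basis to the $\xi_i$. It is thus $\mathbb T$-equivariant, and it is injective by Lemma 6(a). Consequently the induced map
$$\bigoplus_{j\ge0}\mathfrak m^j/\mathfrak m^{j+1}\longrightarrow k[z_1,\dots,z_r]$$
is equivariant and surjective, since both rings are generated by their linear parts.

There are $\mathcal P(\beta)$ monomials of weight $\beta$ in the $z_i$, and each has at most $\deg\beta$ factors. For $N>\deg\beta$ we get
$$\dim(\mathcal O_{X_{\mathfrak v}}/\mathfrak m^N)_\beta\ge\mathcal P(\beta).$$
Since $L$ has weight zero at $e$, the module $L^m/\mathfrak m^NL^m$ has the same character as $\mathcal O_{X_{\mathfrak v}}/\mathfrak m^N$. Since $L$ is ample, $H^0(X_{\mathfrak v},L^m)$ surjects onto this module for $m\gg0$. ∎

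## 6. Proof of the Theorem

**Step 1. The inclusion $\mathcal O_{X_{\mathfrak w}}\subset\pi_*\mathcal O_{Z_{\mathfrak w}}$ is an equality near $e$.**

Fix $\beta$ of nonnegative degree, and choose $\mathfrak v$ containing $\mathfrak w$ as in Proposition 7. For $m\gg0$, Propositions 5 and 7 give
$$\mathcal P(\beta)\le\dim H^0(X_{\mathfrak v},L^m)_\beta\le\dim H^0(Z_{\mathfrak v},L^m)_\beta\le\mathcal P(\beta).$$
So every section of weight $\beta$ on $Z_{\mathfrak v}$ comes from $X_{\mathfrak v}$. Restriction to $Z_{\mathfrak w}$ is surjective by Proposition 4. Hence
$$H^0(X_{\mathfrak w},L^m)_\beta=H^0(Z_{\mathfrak w},L^m)_\beta\qquad\text{for }m\gg0,\tag{7}$$
where the bound on $m$ depends on $\beta$.

Choose an invariant section $\theta\in H^0(X_{\mathfrak w},L)$ with $\theta(e)\ne0$. On the affine open set $\{\theta\ne0\}$, the sections of $\pi_*\mathcal O_{Z_{\mathfrak w}}$ are spanned by the fractions $f/\theta^m$, where $f\in H^0(Z_{\mathfrak w},L^m)$ is a weight vector. Now
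$$f/\theta^m=f\theta^j/\theta^{m+j},$$
and $f\theta^j$ has the same weight as $f$. By (7), $f\theta^j$ comes from $X_{\mathfrak w}$ for large $j$. This proves the claim.

**Step 2. The equality holds everywhere.**

Let $N_{\mathfrak w}\subset\mathrm{Fl}(k)$ be the support of $\pi_*\mathcal O_{Z_{\mathfrak w}}/\mathcal O_{X_{\mathfrak w}}$. By Proposition 4 and the ampleness of $L$, the map $\pi_*\mathcal O_{Z_{s\mathfrak w}}\to\pi_*\mathcal O_{Z_{\mathfrak w}}$ is surjective. Hence $N_{\mathfrak w}\subset N_{s\mathfrak w}$.

The group $P_s(k)$ acts on $Z_{s\mathfrak w}$ by translating all coordinates except $y_0$, so it preserves $N_{s\mathfrak w}$. The union of all the $N_{\mathfrak w}$ is therefore stable under every $P_s(k)$. It does not contain $e$, by Step 1, so it is empty by (3).

Thus $\mathcal O_X=\pi_*\mathcal O_Z$. Since $Z$ is normal and Frobenius split, so is $X$.

**Step 3. $X$ is Cohen–Macaulay.**

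Let $E$ be any effective divisor on $Z$. The variety $U=Z\setminus D$ is smooth. It is affine, because the complement of a section of a $\mathbb P^1$-bundle is affine over the base. If $p^r$ exceeds all multiplicities of $E$, then $1$ is a nowhere vanishing section of the vector bundle $F^r_*\mathcal O_U(E)$. So $\mathcal O_U\to F^r_*\mathcal O_U(E)$ splits.

A retraction extends, for some $b\ge0$, to a map $F^r_*\mathcal O_Z(E)\to\mathcal O_Z(bD)$ sending $1$ to $1$. Push it forward by a large power of $F$, and compose with the retraction that Lemma 3 provides for $bD$. This shows that $\mathcal O_Z\to F^{r'}_*\mathcal O_Z(E)$ splits for some $r'$.

Let $(R,\mathfrak m)$ be the local ring of $X$ at a closed point. By local duality, some nonzero $c\in R$ kills $H^i_{\mathfrak m}(R)$ for all $i<\dim R$. Up to a unit, $c$ is the local equation of a section of a power of $L$. Take for $E$ the divisor of this section on $Z$, and apply $\pi_*$. By Step 2, the map
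$$R\to F^{r'}_*R,\qquad x\mapsto c\,x^{p^{r'}},$$
splits. For $i<\dim R$, the map it induces on $H^i_{\mathfrak m}(R)$ is then both injective and zero. So these groups vanish, and $R$ is Cohen–Macaulay.

**Step 4. Passage to $\mathbb Z$.**

Write $\mathcal X=\mathcal X_{\mathfrak w}$, $\mathcal Z=\mathcal Z_{\mathfrak w}$ and $\mathcal A=\pi_*\mathcal O_{\mathcal Z}\supset\mathcal O_{\mathcal X}$. For each prime $p$ we have maps
$$\mathcal O_{\mathcal X}\longrightarrow\mathcal A/p\mathcal A\hookrightarrow\pi_*\mathcal O_{\mathcal Z\otimes\mathbb F_p}.$$
The second is injective because $\mathcal Z$ is flat. The composite is surjective by Step 2. Hence the first map is surjective and the second is bijective.

Every closed point of the projective scheme $\mathcal X$ has positive residue characteristic, so Nakayama's lemma gives $\mathcal O_{\mathcal X}=\mathcal A$. In particular $\mathcal X$ is normal. Moreover $\mathcal O_{\mathcal X}/p=\pi_*\mathcal O_{\mathcal Z\otimes\mathbb F_p}$, so $\mathcal X\otimes\overline{\mathbb F}_p$ is reduced and equals $X$.

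The closed fibres of $\mathcal X$ are therefore geometrically normal and Cohen–Macaulay. By flatness, $\mathcal X$ is Cohen–Macaulay. The generic fibre is normal of characteristic zero, hence geometrically normal. A Frobenius splitting of $X$ gives one of $\mathcal X\otimes\mathbb F_p$, by composing with an $\mathbb F_p$-linear retraction $\overline{\mathbb F}_p\to\mathbb F_p$. This proves the Theorem for $\mathrm{Fl}$.

**Step 5. Arbitrary facets.**

The scheme $P_{\mathbf f}/I$ is flat over $\mathbb Z$, and its generic fibre is a Schubert variety through $e$. So it is one of the $\mathcal X_{\mathfrak w}$. By Lemma 1, $\mathrm{pr}_{\mathbf f}$ is therefore smooth, proper and surjective with geometrically connected fibres.

Let $\mathcal Y\subset\mathrm{Gr}_{\mathbf f}$ be a Schubert scheme. Its preimage $\mathcal Y'\subset\mathrm{Fl}$ is integral and flat over $\mathbb Z$, and the generic fibre of $\mathcal Y'$ is a Schubert variety. So $\mathcal Y'$ is a Schubert scheme, and Step 4 applies to it.

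The quasi-projective scheme $\mathcal Y$ is the image of $\mathcal Y'$, hence projective. The Cohen–Macaulay property and geometric normality of the fibres descend along the smooth surjection $\mathcal Y'\to\mathcal Y$. Frobenius splittings descend because
$$\mathrm{pr}_{\mathbf f*}\mathcal O_{\mathcal Y'\otimes\mathbb F_p}=\mathcal O_{\mathcal Y\otimes\mathbb F_p}.$$
This completes the proof. ∎
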